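\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\und}{\operatorname{und}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Linear-length pseudorandom generators and hardness amplification\\ from regular one-way functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cryptographic construction inherits the security of a one-way function only to the extent that it preserves the input length. We study \emph{regular} functions on $n$ bits, whose images all have the same unknown number of preimages. We show that every regular one-way function gives a pseudorandom generator with seed length $O(n)$ that makes $O(n/\log n)$ calls. This removes the super-constant factor in both parameters of the generator of Yu, Li, and Weng (2013), and the number of calls is optimal. We also show that every regular \emph{weak} one-way function gives a strong one-way function and a pseudorandom generator with input length $O(n)$. This removes the logarithmic overhead from the hardness amplification of Haitner, Harnik, and Reingold (2006). The constructions and reductions are classical, but the analysis relies on extractors that are secure against quantum side information.
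\end{abstract}

\section{Introduction}
Two basic theorems of cryptography say that weak one-way functions yield strong ones \cite{Yao82}, and that one-way functions yield pseudorandom generators \cite{HILL99}. Both lengthen the input. If a generator with an $m$-bit seed calls the underlying function on $n\ll m$ bits, then its security is only guaranteed at the scale of $n$. The natural goal is therefore $m=O(n)$. This is achieved for one-way permutations \cite{BM84,Yao82,GL89,GILVZ90}, while for arbitrary one-way functions the generator of Vadhan and Zheng \cite{VZ12} has seed length $\widetilde O(n^3)$.

Between these extremes lie the \emph{regular} functions $f\colon\zo^n\to\zo^n$, whose nonempty fibers all have the same size. We allow the fiber sizes to vary by a factor of $\poly(n)$, and then call $f$ \emph{almost regular}. Throughout, the fiber size is \emph{unknown}: the construction may not depend on it.

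Goldreich, Krawczyk, and Luby \cite{GKL93} built a generator from any regular one-way function with seed length $O(n^3)$. Haitner, Harnik, and Reingold \cite{HHR06} reduced this to $O(n\log n)$. Yu, Li, and Weng \cite{YLW13} reached $O(n)$ when the hardness of $f$ is known in advance. Without that knowledge they need seed length $\omega(1)\cdot n$ and $\omega(1)\cdot n/\log n$ calls, where the factor $\omega(1)$ may grow arbitrarily slowly. Mazor and Zhang \cite{MZ21} gave a non-adaptive generator with seed length $O(n^2)$. We obtain a linear seed without knowing either the fiber size or the hardness.

\begin{theorem}\label{thm:main}
Every almost regular one-way function on $n$ bits yields a pseudorandom generator that has seed length $O(n)$, stretches its seed by at least $n$ bits, and makes $O(n/\log n)$ calls to the function.
\end{theorem}

The construction is fully black-box. Holenstein and Sinha \cite{HS12} proved that such a construction needs $\Omega(n/\log n)$ calls even for regular functions, so the number of calls is tight.

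The gain is larger when $f$ is only \emph{$\delta$-weakly} one-way, meaning that every efficient inverter fails with probability at least $\delta$. Goldreich, Impagliazzo, Levin, Venkatesan, and Zuckerman \cite{GILVZ90} amplified hardness with linear input length for permutations and for regular functions of known fiber size. Di Crescenzo and Impagliazzo \cite{DI99} treated unknown fiber size in a model where public randomness is not counted. When it is counted, the best bound we are aware of is the $O(n\log n)$ of \cite{HHR06}. We make this linear as well.

\begin{theorem}\label{thm:weak}
Let $c$ be a constant, and let $\delta=\delta(n)\ge n^{-c}$ and $\lambda=\lambda(n)\le n$ be efficiently computable, with $\lambda=\omega(\log n)$. Every almost regular $\delta$-weakly one-way function on $n$ bits yields
\begin{enumerate}
\item a one-way function with input length $O(n)$ that makes $O(\lambda/\delta)$ calls, and
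\item a pseudorandom generator with seed length $O(n)$ and stretch at least $n$ that makes $O(\lambda n/(\delta\log n))$ calls.
\end{enumerate}
The constants in the input and seed lengths depend only on $c$.
\end{theorem}

The reductions lose only polynomial factors. An attack with advantage $\eps$ becomes an inverter for $f$ at a cost of $\poly(n/\eps)$ in running time and, in \cref{thm:main}, in success probability. For some constant $\gamma>0$, this holds whenever $\eps\ge 2^{-\gamma n^{1/3}}$ in \cref{thm:main}, and whenever $\eps\ge 2^{-\gamma\min(\lambda,n^{1/3})}$ in \cref{thm:weak}.

\subsection{The randomized iterate}\label{sec:iterate}
Like \cite{GKL93,HHR06}, we use the \emph{randomized iterate}, which alternates $f$ with pairwise independent hash functions $h_1,\dots,h_L$. Let $p$ be the largest probability of an image of $f$. The analysis rests on one estimate: two independent trajectories that use the same hash functions meet with probability at most $(L+1)p$. Consequently, each iterate keeps nearly all the entropy of $f$, even given the hash functions.

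Independent hash functions cost $\Theta(nL)$ bits. The key observation of \cite{HHR06} is that two trajectories can be followed in space $O(n)$, so the hash functions may be produced by a generator for bounded space. However, its error must be comparable to $p$, which can be as small as $2^{-n}$. The generators of \cite{Nis92,INW94} reach this error with $O(n\log L)$ bits, and this is the source of the logarithmic overhead. The Nisan--Zuckerman generator \cite{NZ96} uses only $O(n)$ bits for polynomial $L$, but its error bound is of the form $2^{-n^{1-\Omega(1)}}$. Such a bound says nothing about an event of probability $2^{-n}$.

We show that the Nisan--Zuckerman construction nevertheless suffices, if it is instantiated with a suitable extractor. Instead of following two trajectories, we follow the whole distribution of the current iterate as a vector. Its collision probability is a squared Euclidean norm, and the next block of hash functions changes this quantity by a quadratic form. We need the \emph{relative} change to be small, so we may normalize the vector, which makes it a state on $n$ qubits. A relative error in the collision probability then becomes an additive error in a measurement of this state. This is the kind of error that a \emph{quantum-proof extractor} controls.

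One obstacle remains: the quadratic form is large when a block merges many points into one. We delete such points and bound the deleted mass separately. This leaves an additive error of $2^{-\Omega(n^{1/3})}$ in the probability of a successful attack, where it is harmless.

\paragraph{Overview}
\Cref{sec:prelims} collects notation and tools, including the matrix sampler in \cref{subsec:sampler}. In \cref{sec:proof} we state the derandomization lemma and deduce \cref{thm:main,thm:weak} from it, along the lines of \cite{HHR06}. The lemma itself is proved in \cref{sec:derand}. \Cref{sec:conclude} lists some remaining questions, and \cref{app:gl} derives the form of the Goldreich--Levin theorem that we use.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notations}\label{subsec:notation}
We write $[L]=\{1,\dots,L\}$ and use $U_k$ for a uniform $k$-bit string. Logarithms are in base two, and $n$ is always sufficiently large. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. Our reductions are uniform, so the theorems hold against both uniform and non-uniform adversaries.

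Fix $f\colon\zo^n\to\zo^n$. Let $\Omega$ be its image, let $N=|\Omega|$, let $\mu$ be the law of $f(U_n)$, and let $p=\max_y\mu(y)$. We say that $f$ is \emph{$\Delta$-regular} if $\mu(y)\ge p/\Delta$ for all $y\in\Omega$. Thus $f$ is almost regular if this holds with $\Delta\le\poly(n)$. For a $\Delta$-regular function and $y\in\Omega$,
\begin{equation}\label{eq:regular}
N\mu(y)\le Np\le\Delta \qquad\text{and}\qquad 1/N\le p\le\Delta\,\mu(y).
\end{equation}

Identify $\zo^n$ with $\F_{2^n}$, and let $\cH$ be the family of all affine maps $y\mapsto ay+b$. A member of $\cH$ is described by $2n$ bits, and a uniform member takes independent uniform values at any two distinct points.

A \emph{schedule} of length $L$ is a map $\Gamma\colon\zo^k\to\cH^L$. For a seed $\sigma$ with $\Gamma(\sigma)=(h_1,\dots,h_L)$, define
\[
\Phi_{\sigma,t}=(f\circ h_t)\circ\dots\circ(f\circ h_1)\colon\Omega\to\Omega\qquad(0\le t\le L).
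\]
The \emph{trajectory} of $(x,\sigma)$ is given by
\[
y_0=f(x),\qquad x_t=h_t(y_{t-1}),\qquad y_t=f(x_t)=\Phi_{\sigma,t}(y_0).
\]
Unless stated otherwise, $x$ and $\sigma$ are uniform and independent.

\subsection{Partial maps}\label{subsec:partial}
For $u\colon\Omega\to\mathbb{R}$ we use the normalized norms $\norm{u}_1=\frac1N\sum_y|u(y)|$ and $\norm{u}_2^2=\frac1N\sum_yu(y)^2$. For a partial map $\varphi$ from $\Omega$ to itself, let $\und(\varphi)$ be the fraction of $\Omega$ on which $\varphi$ is undefined, and put
\[
(T_\varphi u)(y)=\sum_{y'\in\varphi^{-1}(y)}u(y').
\]
Then $T_{\psi\circ\varphi}=T_\psi T_\varphi$. For $u\ge0$ we have $\norm{T_\varphi u}_1\le\norm{u}_1$, and restricting $\varphi$ to a smaller domain can only decrease $\norm{T_\varphi u}_2$. By the Cauchy--Schwarz inequality, the mass lost by $u\ge0$ satisfies
\begin{equation}\label{eq:loss}
\norm{u}_1-\norm{T_\varphi u}_1\le\norm{u}_2\sqrt{\und(\varphi)}.
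\end{equation}

The \emph{collision matrix} $C_\varphi$ has $(y,y')$ entry $1$ if $\varphi(y)$ and $\varphi(y')$ are defined and equal, and $0$ otherwise. It satisfies
\begin{equation}\label{eq:quadratic}
\norm{T_\varphi u}_2^2=\frac1N\,u^{\mathsf T}C_\varphi u.
\end{equation}
This matrix consists of one all-ones block for each fiber of $\varphi$. Hence $0\preceq C_\varphi\preceq BI$ if every fiber has at most $B$ points.

\subsection{Quantum-proof extractors and matrix samplers}\label{subsec:sampler}
Let $W$ be a random string, and attach a unit vector $v_w\in\mathbb{C}^N$ to each of its values $w$. The \emph{guessing probability} of $W$ given $v_W$ is the maximum of $\E\,\langle v_W,F_Wv_W\rangle$ over positive semidefinite matrices $(F_w)_w$ that sum to $I$. The following is the case $\beta=1/3$ of \cite[Theorem~1.3]{BT12}, which builds on \cite{DPVR12}. We state it only for pure side information and for tests that ignore the extractor's seed.

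\begin{theorem}[Ben-Aroya and Ta-Shma]\label{thm:BT}
For every $K$ and every $\theta\ge2^{-K^{1/3}}$ there is a polynomial-time function $\Ext\colon\zo^K\times\zo^d\to\zo^k$, with $d=O(\log(K/\theta))$ and $k=\Omega(K)$, that has the following property. If the guessing probability of $W\in\zo^K$ given $v_W$ is at most $2^{-2K/3}$, then for all matrices $0\preceq M(\sigma)\preceq I$ indexed by $\sigma\in\zo^k$,
\[
\bigl|\E\,\langle v_W,M(\Ext(W,U_d))v_W\rangle-\E\,\langle v_W,M(U_k)v_W\rangle\bigr|\le\theta.
\]
Here $U_d$ and $U_k$ are independent of $W$.
\end{theorem}

Extractors are equivalent to averaging samplers \cite{Zuc97}. Likewise, quantum-proof extractors give samplers for matrix-valued functions; see Cheng and Wu \cite{CW26} for this correspondence. We include the short argument for the parameters we need. From now on, put
\[
\theta=2^{-\lfloor n^{1/3}\rfloor}.
\]

\begin{lemma}\label{lem:sampler}
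For $n\le k\le\poly(n)$ there is a polynomial-time function $\Ext\colon\zo^K\times\zo^d\to\zo^k$, with $K=O(k)$ and $d=O(n^{1/3})$, such that the following holds. Let $0\preceq M(\sigma)\preceq I$, for $\sigma\in\zo^k$, be real symmetric matrices of a common dimension at most $2^n$. Then all but a $2^{-n}$ fraction of the strings $w\in\zo^K$ satisfy
\[
\E_{z\in\zo^d}M(\Ext(w,z))\preceq\E_{\sigma\in\zo^k}M(\sigma)+\theta I.
\]
\end{lemma}

\begin{proof}
Choose $K=O(k)$ with $K\ge6n$, large enough that \cref{thm:BT} gives at least $k$ output bits, and discard the extra bits. Suppose the set $\mathcal{B}$ of violating strings has more than $2^{K-n}$ elements. For each $w\in\mathcal{B}$ there is a unit vector $v_w$ with
\[
\E_z\,\langle v_w,M(\Ext(w,z))v_w\rangle>\E_\sigma\,\langle v_w,M(\sigma)v_w\rangle+\theta.
\]
Let $W$ be uniform on $\mathcal{B}$. For positive semidefinite $(F_w)_w$ that sum to $I$,
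\[
\E\,\langle v_W,F_Wv_W\rangle\le\frac{1}{|\mathcal{B}|}\sum_w\operatorname{tr}F_w\le\frac{2^n}{2^{K-n}}\le2^{-2K/3}.
\]
Averaging the previous inequality over $W$ now contradicts \cref{thm:BT}.
\end{proof}

\subsection{Hardcore bits}\label{subsec:gl}
Let $\ell=\lceil\log n\rceil$. For $\rho,x\in\F_{2^n}$, let $\gl_\rho(x)$ be the first $\ell$ bits of the product $\rho x$. We use the following standard form of the Goldreich--Levin theorem \cite{GL89}; see \cref{app:gl}.

\begin{lemma}\label{lem:gl}
Let $(X,Z)$ be jointly distributed with $X\in\zo^n$, and let $\rho$ be uniform and independent of them. Suppose $D$ distinguishes $(Z,\rho,\gl_\rho(X))$ from $(Z,\rho,U_\ell)$ with advantage at least $\eps$. Then an algorithm with oracle access to $D$, given $Z$ and $\eps$, runs in time $\poly(n/\eps)$ and outputs $X$ with probability at least $(\eps/n)^{O(1)}$.
\end{lemma}

\section{Proof of \cref{thm:main,thm:weak}}\label{sec:proof}
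Both theorems follow from a schedule with a linear seed and two properties. The first says that an attack on an iterate also works on a fresh image of $f$. For independent hash functions, this is the collision estimate of \cite{HHR06} combined with the Cauchy--Schwarz inequality, as in \cite{YGLW15}. The second says that the trajectory visits every large set.

\begin{lemma}\label{lem:main}
For every constant $C$ and every $L\le n^C$ there is a polynomial-time schedule $\Gamma$ of length $L$ and seed length $O(n)$, where the constant depends only on $C$, with the following properties. Let $f$ be $\Delta$-regular with $\Delta\le\poly(n)$, and put $Q=2\Delta^2(L+1)$. Then, for some $\eta=2^{-\Omega(n^{1/3})}$:
\begin{enumerate}
\item For every $0\le t\le L$ and every function $\xi(\sigma,y)$ with values in $[0,1]$,
\begin{equation}\label{eq:transfer}
\E\,\xi(\sigma,y_t)\le\sqrt{Q\cdot\E\,\xi(\sigma,Y)}+\eta,
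\end{equation}
where $Y\sim\mu$ is independent of $\sigma$.
\item For every $S\subseteq\Omega$ and every set $J\subseteq[L]$,
\begin{equation}\label{eq:hit}
\Pr(y_t\notin S\text{ for all }t\in J)\le(1-\mu(S))^{|J|}+\eta.
\end{equation}
\end{enumerate}
The schedule depends on neither $f$ nor $\Delta$.
\end{lemma}

We prove the lemma in \cref{sec:derand}. To apply it, take $L=mr$ and divide the steps into $m$ blocks of length $r$. Block $i$ begins with the input $x_{(i-1)r+1}$ and ends with the image $y_{ir}$. The next lemma shows that recovering the beginning of a block from its end allows us to invert $f$ inside any large set.

\begin{lemma}\label{lem:block}
Suppose an algorithm $P$, given $(i,\sigma,y_{ir})$ for a uniform $i\in[m]$, outputs $x_{(i-1)r+1}$ with probability at least $\alpha$. There is a polynomial-time algorithm $A$, making one call to $P$, such that
\[
\Pr_{Y\sim\mu}\bigl(Y\in S\text{ and }f(A(Y))=Y\bigr)\ge\frac{\alpha^2}{4Qr^2}
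\]
for every $S\subseteq\Omega$ with $(1-\mu(S))^r+(r+1)\eta\le\alpha/2$.
\end{lemma}

\begin{proof}
On input $y$, the algorithm $A$ picks $\sigma$ and $t\in[L]$ uniformly. Let $i$ be the block containing $t$. The algorithm treats $y$ as $y_t$, iterates forward to the end of the block, and calls $P$ on the result. It then treats the answer as $x_{(i-1)r+1}$, iterates forward to step $t$, and outputs the input to $f$ at that step.

Let $\xi_t(\sigma,y)$ be the probability that $A$ succeeds on $y$ given $t$ and $\sigma$ when $y\in S$, and let it be zero when $y\notin S$. Consider a true trajectory. When $A$ runs on $y_t$ with the same $t$ and $\sigma$, it calls $P$ on the true $y_{ir}$. If $P$ is correct, then $A$ outputs $x_t$. Hence, whenever block $i$ visits $S$, the sum of $\xi_t(\sigma,y_t)$ over that block is at least the probability that $P$ is correct on this trajectory. Averaging over $x$, $\sigma$, and $i$, and using \eqref{eq:hit}, we obtain
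\[
r\cdot\E_{t\in[L]}\E\,\xi_t(\sigma,y_t)\ge\alpha-(1-\mu(S))^r-\eta.
\]
Let $\beta=\E_t\E\,\xi_t(\sigma,Y)$, which is the probability we want to bound. By \eqref{eq:transfer} and concavity of the square root, the left side is at most $r(\sqrt{Q\beta}+\eta)$. Therefore $r\sqrt{Q\beta}\ge\alpha/2$.
\end{proof}

\paragraph{The generator}
Take $m=\lceil2n/\ell\rceil$ and define
\[
G_r(x,\sigma,\rho)=(\sigma,\rho,b_1,\dots,b_m),\qquad b_i=\gl_\rho\bigl(x_{(i-1)r+1}\bigr).
\]
The seed has length $2n+|\sigma|=O(n)$, and the output is at least $n$ bits longer. The generator makes at most $mr$ calls to $f$.

Suppose $D$ distinguishes the output of $G_r$ from uniform with advantage $\eps$. Consider the hybrids in which $b_1,\dots,b_i$ are replaced by uniform strings, for $0\le i\le m$. The last hybrid is uniform. The values $b_{i+1},\dots,b_m$ are efficiently computable from $(\sigma,\rho,y_{ir})$. Thus, for a uniform $i\in[m]$, we can distinguish $b_i$ from $U_\ell$ with advantage $\eps/m$, given $\rho$ and $Z=(i,\sigma,y_{ir})$. By \cref{lem:gl}, this yields an algorithm $P$ as in \cref{lem:block} with
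\begin{equation}\label{eq:alpha}
\alpha=(\eps/n)^{O(1)}.
\end{equation}

\begin{proof}[Proof of \cref{thm:main}]
Use $G_1$, which makes $O(n/\log n)$ calls. If $\eps\ge2^{-\gamma n^{1/3}}$ for a small enough constant $\gamma$, then \eqref{eq:alpha} gives $2\eta\le\alpha/2$. So \cref{lem:block} applies with $S=\Omega$, and inverts $f$ with probability at least $\alpha^2/(4Q)=(\eps/n)^{O(1)}$. In particular, a non-negligible advantage contradicts the one-wayness of $f$.
\end{proof}

\begin{proof}[Proof of \cref{thm:weak}]
Put $r=\lceil\lambda/\delta\rceil$. For the second part we use $G_r$. For the first part we take $m=1$ and use
\[
F(x,\sigma)=(\sigma,y_r),
\]
which has input length $O(n)$ and makes $r+1$ calls. Consider an attack on either construction with advantage $\eps\ge2^{-\gamma\min(\lambda,n^{1/3})}$, where $\gamma$ is a small enough constant.

We first check that an inverter for $F$ also gives an algorithm $P$ satisfying \eqref{eq:alpha}. Let $\xi(\sigma,y)$ be its success probability on input $(\sigma,y)$. By \eqref{eq:transfer},
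\[
\E\,\xi(\sigma,Y)\ge(\eps-\eta)^2/Q.
\]
A successful answer $(x',\sigma)$ on input $(\sigma,y)$ names a point $f(x')\in\Phi_{\sigma,r}^{-1}(y)$, and this point has $\mu$-measure at least $p/\Delta$. Summing over $y$, the probability that the inverter succeeds on the true $(\sigma,y_r)$ and that $f(x')=y_0$ is at least
\[
\frac p\Delta\,\E_\sigma\sum_{y\in\Omega}\xi(\sigma,y)\ge\frac1\Delta\,\E\,\xi(\sigma,Y)\ge\frac{(\eps-\eta)^2}{\Delta Q}.
\]
In that event $h_1(f(x'))=x_1$. So we let $P$ output $h_1(f(x'))$.

In both cases we now have \eqref{eq:alpha}. Every set $S$ with $\mu(S)\ge\delta/2$ satisfies
\[
(1-\mu(S))^r+(r+1)\eta\le e^{-\lambda/2}+(r+1)\eta\le\alpha/2,
\]
by the choice of $\gamma$ and because $\lambda=\omega(\log n)$. Let $A$ be the algorithm from \cref{lem:block}, and put $\beta=\alpha^2/(4Qr^2)$. Let $S$ be the set of images that $A$ inverts with probability less than $\beta$. The conclusion of \cref{lem:block} fails for this set, so $\mu(S)<\delta/2$.

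Run $A$ independently $\lceil n/\beta\rceil=\poly(n/\eps)$ times and check each answer. This fails to invert $f$ with probability at most $\delta/2+e^{-n}<\delta$. For non-negligible $\eps$, this contradicts the weak one-wayness of $f$.
\end{proof}

\section{Proof of \cref{lem:main}}\label{sec:derand}
Fix a $\Delta$-regular function $f$. We build the schedule in a constant number of stages, each of which preserves the following property.

\begin{definition}[Good schedule]\label{def:good}
A schedule of length $L$ is \emph{$\eta$-good} if both of the following hold.
\begin{enumerate}
\item[(a)] For each $0\le t\le L$ there are restrictions $\varphi_{\sigma,t}$ of the maps $\Phi_{\sigma,t}$ such that $\E_\sigma\und(\varphi_{\sigma,t})\le\eta$ and, for every $u\ge0$,
\[
\E_\sigma\norm{T_{\varphi_{\sigma,t}}u}_2^2\le(1+\eta)\bigl(\norm{u}_2^2+t\Delta\norm{u}_1^2\bigr).
\]
\item[(b)] For every $y\in\Omega$ and all $S_1,\dots,S_L\subseteq\Omega$,
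\[
\Pr_\sigma\bigl(\Phi_{\sigma,t}(y)\notin S_t\text{ for all }t\in[L]\bigr)\le\prod_{t=1}^L(1-\mu(S_t))+\eta.
\]
\end{enumerate}
\end{definition}

The restrictions exist only in the analysis and are never computed. A prefix of an $\eta$-good schedule is $\eta$-good.

The schedule of length one that outputs a uniform $h\in\cH$ is $0$-good, with no points deleted. Indeed, $f(h(y))$ has law $\mu$, which gives (b). Two distinct points collide under $f\circ h$ with probability $\sum_y\mu(y)^2\le p$. So \eqref{eq:quadratic} and \eqref{eq:regular} give
\[
\E_h\norm{T_{f\circ h}u}_2^2\le\norm{u}_2^2+Np\norm{u}_1^2\le\norm{u}_2^2+\Delta\norm{u}_1^2.
\]

Each further stage is a step of the Nisan--Zuckerman construction \cite{NZ96}. Given a schedule $\Gamma\colon\zo^k\to\cH^L$, let $\Ext$ be as in \cref{lem:sampler}, put $R=\lceil\sqrt n\,\rceil$, and define
\[
\Gamma'(w,z_1,\dots,z_R)=\bigl(\Gamma(\sigma_1),\dots,\Gamma(\sigma_R)\bigr),\qquad\sigma_i=\Ext(w,z_i).
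\]
This schedule has length $RL$ and seed length $O(k)+O(n^{5/6})$.

\begin{lemma}\label{lem:step}
Suppose $\Gamma$ is $\eta$-good. Put $\kappa=\eta+\sqrt\theta$ and $V=1+RL\Delta$. If $R\kappa\le1/2$, then $\Gamma'$ is $5RV\sqrt\kappa$-good.
\end{lemma}

We first finish the proof of \cref{lem:main}. Start from the schedule of length one, apply $\lceil2C\rceil$ stages, and keep the first $L$ hash functions. The result is computable in polynomial time, has seed length $O(n)$, and does not depend on $f$ or $\Delta$. At each stage $R$ and $V$ are polynomial in $n$. So \cref{lem:step} shows inductively that the schedule is $\eta_0$-good with $\eta_0=2^{-\Omega(n^{1/3})}$.

Set $\eta=\Delta\eta_0$. To obtain \eqref{eq:hit}, apply (b) with $S_t=S$ for $t\in J$ and $S_t=\emptyset$ otherwise, and average over $y_0$.

For \eqref{eq:transfer}, let $u=N\mu$. By \eqref{eq:regular} we have $u\le\Delta$, $\norm{u}_1=1$, and $\norm{u}_2^2\le\Delta$. The probability that $\varphi_{\sigma,t}$ is undefined at $y_0$ is therefore at most $\Delta\eta_0=\eta$. The remaining trajectories contribute
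\[
\E_\sigma\frac1N\sum_{y}(T_{\varphi_{\sigma,t}}u)(y)\,\xi(\sigma,y)\le\sqrt{\E_\sigma\norm{T_{\varphi_{\sigma,t}}u}_2^2\cdot\E_\sigma\norm{\xi(\sigma,\cdot)}_2^2}
\]
to $\E\,\xi(\sigma,y_t)$. The first factor under the root is at most $2\Delta(L+1)$, by (a). The second is at most $\Delta\,\E\,\xi(\sigma,Y)$, since $\xi^2\le\xi$ and $1/N\le\Delta\mu(y)$. This proves \eqref{eq:transfer}. It remains to prove the inductive step.

\begin{proof}[Proof of \cref{lem:step}]
We will repeatedly use $2^{-n}\le\theta\le\kappa\le1/2$.

\medskip\noindent\emph{Deleting large fibers.}
Let $B=\theta^{-1/2}$. Obtain $\psi_{\sigma,t}$ from $\varphi_{\sigma,t}$ by deleting all fibers with more than $B$ points from its domain. The quantity $\norm{T_{\varphi_{\sigma,t}}\mathbf 1}_2^2$ is $1/N$ times the sum of the squared fiber sizes. Hence the deleted fraction of $\Omega$ is at most $\norm{T_{\varphi_{\sigma,t}}\mathbf 1}_2^2/B$. By (a) with $u=\mathbf 1$,
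\begin{equation}\label{eq:deleted}
\E_\sigma\und(\psi_{\sigma,t})\le\eta+\frac{(1+\eta)(1+t\Delta)}{B}\le2V\kappa.
\end{equation}
The maps $\psi_{\sigma,t}$ still satisfy the norm bound in (a), and now $0\preceq C_{\psi_{\sigma,t}}\preceq BI$.

\medskip\noindent\emph{Sampling.}
For each $0\le t\le L$, apply \cref{lem:sampler} to the matrices $C_{\psi_{\sigma,t}}/B$ and to the scalars $\und(\psi_{\sigma,t})$. Call $w$ \emph{typical} if all $2(L+1)$ conclusions hold. A uniform $w$ is atypical with probability at most $2(L+1)2^{-n}\le2V\kappa$.

Fix a typical $w$, and let $\sigma=\Ext(w,z)$ for a uniform $z$. By \eqref{eq:deleted},
\begin{equation}\label{eq:und}
\E_z\und(\psi_{\sigma,t})\le2V\kappa+\theta\le3V\kappa.
\end{equation}
By \eqref{eq:quadratic} and the matrix inequality, every $u\ge0$ satisfies
\begin{equation}\label{eq:onestep}
\E_z\norm{T_{\psi_{\sigma,t}}u}_2^2\le(1+\eta)\bigl(\norm{u}_2^2+t\Delta\norm{u}_1^2\bigr)+\theta B\norm{u}_2^2\le(1+\kappa)\bigl(\norm{u}_2^2+t\Delta\norm{u}_1^2\bigr).
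\end{equation}
This holds for all $u\ge0$ simultaneously. In particular, $u$ may depend on $w$.

\medskip\noindent\emph{Property (a).}
Let $0\le t'\le RL$. Write $t'=t_1+\dots+t_j$, where $1\le j\le R$, $t_1=\dots=t_{j-1}=L$, and $0\le t_j\le L$. For typical $w$, restrict the first $t'$ steps of $\Gamma'$ to the partial map
\[
\varphi'=\psi_{\sigma_j,t_j}\circ\dots\circ\psi_{\sigma_1,t_1}.
\]
For atypical $w$, let $\varphi'$ be nowhere defined.

Fix a typical $w$ and a vector $u_0\ge0$, and put $u_i=T_{\psi_{\sigma_i,t_i}}u_{i-1}$. The vector $u_{i-1}$ is determined by $w,z_1,\dots,z_{i-1}$, so it is independent of $z_i$. Also $\norm{u_{i-1}}_1\le\norm{u_0}_1$. Applying \eqref{eq:onestep} conditionally gives
\[
\E\norm{u_i}_2^2\le(1+\kappa)\bigl(\E\norm{u_{i-1}}_2^2+t_i\Delta\norm{u_0}_1^2\bigr).
\]
Since $(1+\kappa)^R\le1+2R\kappa\le2$, it follows that for all $0\le i\le j$,
\begin{equation}\label{eq:iterated}
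\E\norm{u_i}_2^2\le(1+2R\kappa)\bigl(\norm{u_0}_2^2+t'\Delta\norm{u_0}_1^2\bigr).
\end{equation}
Atypical $w$ contribute zero, so the case $i=j$ gives the norm bound in (a).

To bound the undefined fraction, take $u_0=\mathbf 1$. Then $\und(\varphi')=1-\norm{u_j}_1$, and \eqref{eq:iterated} gives $\E\norm{u_i}_2^2\le2V$. Sum \eqref{eq:loss} over the blocks, and apply the Cauchy--Schwarz inequality together with \eqref{eq:und}. For typical $w$ this yields
\[
\E\und(\varphi')\le\sum_{i=1}^j\sqrt{\E\norm{u_{i-1}}_2^2\cdot\E\und(\psi_{\sigma_i,t_i})}\le R\sqrt{2V\cdot3V\kappa}.
\]
Including the atypical $w$, the total is at most $RV\sqrt{6\kappa}+2V\kappa\le5RV\sqrt\kappa$.

\medskip\noindent\emph{Property (b).}
Fix $S_1,\dots,S_{RL}$. For $i\in[R]$, let $q_i=\prod_{t=1}^L(1-\mu(S_{(i-1)L+t}))$. Let $M_i(\sigma)$ be the diagonal matrix whose $(y,y)$ entry indicates that $\Phi_{\sigma,t}(y)\notin S_{(i-1)L+t}$ for all $t\in[L]$. Property (b) for $\Gamma$ says that $\E_\sigma M_i(\sigma)\preceq(q_i+\eta)I$. By \cref{lem:sampler}, all but an $R2^{-n}$ fraction of the strings $w$ satisfy
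\[
\E_zM_i(\Ext(w,z))\preceq(q_i+\kappa)I\qquad\text{for all }i\in[R].
\]
Fix such a $w$. Whatever point block $i$ starts from, it avoids its sets with probability at most $\min(1,q_i+\kappa)$ over $z_i$. The seeds $z_i$ are independent, so all blocks avoid their sets with probability at most $\prod_iq_i+R\kappa$. The total error is at most $R\kappa+R2^{-n}\le5RV\sqrt\kappa$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
The error $2^{-\Omega(n^{1/3})}$ in \cref{lem:main} limits the security that our reductions preserve. We do not know whether a regular weak one-way function with exponential security can be amplified with linear input length and exponentially small inversion probability.

Two other uses of the randomized iterate also carry a logarithmic overhead, and our argument does not remove it. The first is the generator of \cite{YGLW15} for \emph{weakly regular} functions, where only a noticeable fraction of the inputs lie in fibers of nearly maximal size. For these functions the collision matrix can have exponentially large norm, even after a negligible fraction of the points is deleted. The second is the universal one-way hash function of \cite{AGV12}, whose reduction must plant a challenge in one hash function while preserving a given trajectory. It would be interesting to obtain linear length in either setting.

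\appendix
\section{Logarithmically many hardcore bits}\label{app:gl}
We derive \cref{lem:gl} from the list-decoding algorithm of Goldreich and Levin \cite{GL89}. That algorithm has oracle access to a randomized function $g\colon\zo^n\to\{\pm1\}$ and runs in time $\poly(n/\beta)$. It outputs a list that contains, with probability at least $1/2$, any given $x$ satisfying $\E[g(U_n)(-1)^{\langle U_n,x\rangle}]\ge\beta$.

\begin{proof}[Proof of \cref{lem:gl}]
By guessing a sign, we may assume that $D$ accepts the real distribution more often. For each nonzero $e\in\zo^\ell$ there is an efficiently computable $\F_2$-linear map $A_e$ with
\[
\langle e,\gl_\rho(x)\rangle=\langle A_e\rho,x\rangle\qquad\text{for all }\rho,x.
\]
This map is invertible. Indeed, for $\rho\ne0$ multiplication by $\rho$ is a bijection, so the left side is a nonzero linear function of $x$.

Let $\widehat D_{Z,\rho}(e)$ denote the Fourier coefficients of $b\mapsto\Pr(D(Z,\rho,b)=1)$ on $\zo^\ell$. The advantage of $D$ equals
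\[
\sum_{e\ne0}\E\Bigl[\widehat D_{Z,\rho}(e)\,(-1)^{\langle A_e\rho,X\rangle}\Bigr].
\]
Choose a nonzero $e$ uniformly. Define
\[
g(\rho')=\bigl(2D(Z,A_e^{-1}\rho',b)-1\bigr)(-1)^{\langle e,b\rangle},
\]
where $b\in\zo^\ell$ is freshly sampled on each call. Then $g(A_e\rho)$ has mean $2\widehat D_{Z,\rho}(e)$. So, on average over $(X,Z,e)$, the correlation of $g$ with $(-1)^{\langle\cdot,X\rangle}$ is at least $2\beta$, where $\beta=\eps/2^\ell\ge\eps/(2n)$.

Correlations are at most one. Hence this correlation is at least $\beta$ with probability at least $\beta$. Run the list-decoding algorithm on $g$ and output a random element of its list. The output equals $X$ with probability at least $(\eps/n)^{O(1)}$.
\end{proof}

\end{document}
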